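\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SI}{\mathsf{SparseIrred}_{\Z}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\norm}[1]{\lVert#1\rVert_1}

\begin{document}
\title{A Short Proof that Irreducibility of Sparse Integer Polynomials\\
is coNP-hard and in PP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
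In this paper, we give a short proof of the theorem of Cao, Gao, Huang and Nie
that irreducibility of sparse polynomials in $\Z[X]$ is coNP-hard under
deterministic many-one reductions and belongs to $\PP\subseteq\PSPACE$.
For hardness, we build a polynomial with prime constant term and apply the
maximum modulus principle; no gap theorem is needed.
For the upper bound, we use the same two analytic results as the original
proof, due to Cureton--Thorner and Frei--Sofos--Widmer, but we examine at most
two irreducible factors of the input.
The same count shows that reducibility is in $\AM$.
\end{abstract}

\section{Introduction}
An integer polynomial given by the list of all its coefficients can be factored
in deterministic polynomial time \cite{LLL}. A sparse polynomial is given by its
nonzero terms alone, so its degree can be exponential in the input length.
Its factors may then be too long to write down, as $X^p-1$ shows for a prime
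$p$. One can still ask whether a factorization exists.

\begin{quote}
\noindent\textbf{Problem $\SI$.}
\emph{The input is the list of nonzero terms of $f\in\Z[X]$, with coefficients
and exponents in binary. Is $f$ an irreducible element of $\Z[X]$?}
\end{quote}

We call $f$ \emph{reducible} if it is a product of two nonunits of $\Z[X]$, and
we write $\norm f$ for the sum of the absolute values of its coefficients.

Plaisted \cite{Plaisted} showed that several divisibility questions for sparse
polynomials are NP-hard, by representing truth assignments as roots of unity.
Building on this, Karpinski and Shparlinski \cite{KS} proved hardness for
squarefreeness, and Kaltofen and Koiran \cite{KK} proved it for irreducibility
in two variables, under randomized reductions. The case of one variable was
raised in \cite{KS}. It was settled in October 2026 by Cao, Gao, Huang and Nie
\cite{CGHN}, whose proof is the only earlier one known to us.

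\subsection{Main Result}
We give a new proof of the main theorem of \cite{CGHN}, in two parts
(Theorems \ref{thm:hard} and \ref{thm:upper}).

\begin{theorem}[Cao--Gao--Huang--Nie]\label{thm:main}
Under deterministic polynomial-time many-one reductions, $\SI$ is coNP-hard and
reducibility of sparse polynomials in $\Z[X]$ is NP-hard. Moreover,
$\SI\in\PP\subseteq\PSPACE$.
\end{theorem}

The hardness proof is elementary. The upper bound depends, exactly as in
\cite{CGHN}, on two recent preprints in analytic number theory \cite{CT,FSW}.
We state what is needed from them in Section~\ref{sec:qrh} and do not reprove
it. No lemma of \cite{CGHN} is used.

\subsection{Comparison with Earlier Work}
The hardness proof in \cite{CGHN} uses a polynomial $A+X^M(X^N-1)$ with a very
large gap $M$. Its irreducibility is established by the method of Filaseta,
Ford and Konyagin \cite{FFK}. This takes simultaneous Diophantine
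approximation, a lift to two variables, Eisenstein's criterion over $\Z[x]$ and
Ljunggren's argument with reciprocal polynomials. A separate norm computation
controls the cyclotomic factors. We replace all of these steps by
Lemma~\ref{lem:crit}, which concerns the polynomial
\[
  F=p-X^N\bigl(p-S(X)\bigr),
\]
where $p$ is a small prime and $0\le S<p$ on the unit circle.

The encoding in Lemma~\ref{lem:enc} is a variant of Plaisted's. Products of the
form $A(X)A(X^{-1})$ also appear in \cite{Plaisted,CGHN}. It is classical that a
polynomial with prime constant term and no root in the closed unit disk is
irreducible. Koley and Reddy \cite{KR} study a boundary case, in which the
constant term equals the sum of the absolute values of the other coefficients.
Lemma~\ref{lem:crit} is in the same spirit, with that sum replaced by the
maximum on the unit circle. What is new here is the observation that this
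version is flexible enough to express satisfiability.

For the upper bound, the idea of counting factors by averaging roots modulo
primes is Weinberger's \cite{Weinberger}, and the particular count $W(f)$ that
we use comes from \cite{CGHN}. Lemma~\ref{lem:factor} follows the standard route
from roots to prime ideals; compare \cite{Koiran,BS}. Our simplification is to
bound $W(f)$ from one side only in each case. The squarefree part, the weighted
sum over all factors, the Mahler measure and the explicit cutoff analysis of
\cite{CGHN} then become unnecessary.

\section{Irreducibility of Sparse Integer Polynomials is coNP-hard}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:hard}
From a 3-CNF formula $\Phi$ one can compute, in deterministic polynomial time, a
nonconstant sparse polynomial $F\in\Z[X]$ that is reducible if and only if
$\Phi$ is satisfiable. Hence $\SI$ is coNP-hard and reducibility is NP-hard
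under many-one reductions. In particular, one irreducibility query decides
3-SAT, and $\SI\in\mathrm P$ would imply $\mathrm P=\mathrm{NP}$.
\end{theorem}

We first turn satisfiability into vanishing at an $N$-th root of unity, and then
turn such vanishing into reducibility.

\subsection{From 3-CNF Formulas to Roots of Unity}

\begin{lemma}\label{lem:enc}
From a nonempty 3-CNF formula $\Phi$ one can compute in polynomial time an
integer $N\ge1$ and a sparse $A\in\Z[X]$ with the following properties. All
exponents of $A$ are less than $N$, the number $\norm A$ is bounded by a
polynomial in the length of $\Phi$, and
\[
 \Phi\text{ is satisfiable}\iff
 A\text{ vanishes at some $N$-th root of unity}.
\]
\end{lemma}
\begin{proof}
Let $\Phi$ have $s$ clauses and variables $v_1,\dots,v_n$. Let
$q_1<\dots<q_n$ be the first $n$ primes, and put
\[
 N=q_1\cdots q_n,\qquad E_j=\sum_{r=0}^{q_j-1}X^{rN/q_j}.
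\]
Attach $E_j$ to the literal $v_j$ and $q_j-E_j$ to the literal $\neg v_j$.
Multiply the three polynomials of each clause, add the products, and reduce all
exponents modulo $N$. Call the result $A$. The last step changes no value at an
$N$-th root of unity.

At $\zeta=e^{2\pi it/N}$, the geometric sum $E_j$ equals $q_j$ if $q_j\mid t$
and $0$ otherwise. Associate with $\zeta$ the assignment in which $v_j$ is false
exactly when $q_j\mid t$. Every assignment arises: take for $t$ the product of
the $q_j$ belonging to its false variables. The polynomial of a literal is zero
at $\zeta$ if the literal is true, and positive if it is false. So $A(\zeta)$ is
a sum of nonnegative numbers, and it is zero exactly when every clause contains
a true literal.

Expanding the products gives at most $s(2q_n)^3$ monomials $\pm X^e$, counted
with repetition, each with $e<3N$. Chebyshev's estimate gives $q_n=O(n^2)$. This
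bounds $\norm A$, the bit length of $N$, and the running time.
\end{proof}

\subsection{A Criterion from the Maximum Principle}

\begin{lemma}\label{lem:crit}
Let $N\ge1$, let $S\in\Z[X,X^{-1}]$ have all its exponents strictly between $-N$
and $N$, and let $p$ be a prime with $0\le S(z)<p$ for all $|z|=1$. Then
\[
 F=p-X^N(p-S)
\]
is a nonconstant polynomial in $\Z[X]$, and it is reducible if and only if $S$
vanishes at some $N$-th root of unity.
\end{lemma}
\begin{proof}
The polynomial $G=X^N(p-S)$ satisfies $G(0)=0$, and $0<|G|=p-S\le p$ on the unit
circle. Thus $G$ is nonconstant, and $|G|<p$ in the open unit disk by the
maximum modulus principle. Also $F=p-G$ has constant term $p$.

Suppose $F=UV$ with $U,V$ nonunits. As $p$ is prime, we may assume
$U(0)=\pm1$. Then $U$ is nonconstant and the product of its roots has absolute
value $1/|\lc(U)|\le1$, so $U$ has a root $z$ with $|z|\le1$. Now $G(z)=p$,
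which forces $|z|=1$. Taking absolute values in $z^N(p-S(z))=p$ gives $S(z)=0$,
and then $z^N=1$.

Conversely, if $\zeta^N=1$ and $S(\zeta)=0$, then $F(\zeta)=0$. The minimal
polynomial $U$ of $\zeta$ is a monic factor of $X^N-1$ in $\Z[X]$, so
$U(0)=\pm1$. Hence $F=UV$ with $V\in\Z[X]$ and $V(0)=\pm p$, and neither factor
is a unit.
\end{proof}

\begin{example}
On the unit circle, $S=X+2+X^{-1}$ takes values in $[0,4]$ and vanishes only at
$-1$. Take $p=5$. For $N=2$ we get $X^3-3X^2+X+5=(X+1)(X^2-4X+5)$. For $N=3$ we
get the irreducible polynomial $X^4-3X^3+X^2+5$.
\end{example}

\subsection{Proof of Theorem \ref{thm:hard}}
\begin{proof}
Send malformed strings to $X$ and the empty formula to $X^2-1$. For any other
$\Phi$, take $N$ and $A$ from Lemma~\ref{lem:enc}, let $p$ be the least prime
greater than $\norm A^2$, and output
\[
 F=p-X^N\bigl(p-A(X)A(X^{-1})\bigr).
\]
By Bertrand's postulate $p\le2\norm A^2+2$. This is polynomial in the length of
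$\Phi$, so trial division finds $p$, and hence $F$, in polynomial time.

The exponents of $S=A(X)A(X^{-1})$ lie strictly between $-N$ and $N$, and
$S(z)=|A(z)|^2\in[0,p)$ for $|z|=1$. By Lemmas \ref{lem:crit} and \ref{lem:enc},
$F$ is reducible if and only if $\Phi$ is satisfiable. A nonconstant polynomial
is irreducible exactly when it is not reducible, so the other assertions follow
from the NP-completeness of 3-SAT.
\end{proof}

\begin{remark}
The hard instances in \cite{CGHN} are monic and have polynomially bounded
coefficients. Ours have polynomially bounded coefficients, and can be made monic
too. Apply Lemma~\ref{lem:crit} with $2N$ in place of $N$, with
$S=A(X)A(X^{-1})+2-X^N-X^{-N}$, and with the least prime $p>\norm A^2+4$. On the
unit circle $S=|A(z)|^2+|z^N-1|^2$, so the reduction remains correct, and now
$-F$ is monic. By Gauss's lemma, irreducibility over $\Q$ is coNP-hard as well.
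\end{remark}

\section{Irreducibility of Sparse Integer Polynomials is in $\PP$}
We now turn to the upper bound.

\begin{theorem}\label{thm:upper}
$\SI\in\PP\subseteq\PSPACE$.
\end{theorem}

An irreducible polynomial has about one root modulo a prime, on average. A
reducible one has at least about two, if multiple roots are counted twice. We
show that primes of linear bit length already separate the two cases.

Until Section~\ref{sec:machine}, $f$ is a primitive nonconstant input of length
$L$ bits. Thus $\deg f\le2^L$ and $\norm f\le2^L$, and every irreducible factor
of $f$ in $\Z[X]$ is primitive and nonconstant. We set
\[
 m=128L,\qquad x=2^m.
\]
Implied constants are absolute, and $\log$ is the natural logarithm.

\subsection{The Analytic Input}\label{sec:qrh}
Let $K$ be a number field of degree $d$ and discriminant $D_K$, and let
$\pi_K(y)$ be the number of its nonzero prime ideals of norm at most $y$.
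Frei, Sofos and Widmer \cite[Theorem 1.1]{FSW}, applied to the trivial extension
$K/K$, give an absolute constant $C$ with the following property. If
$0<\delta\le1/2$ and $\zeta_K$ has no zero with $\Re s>1-\delta$, then
\begin{equation}\label{eq:pit}
 |\pi_K(y)-\Li(y)|\le Cy^{1-\delta}\bigl(\delta^{-1}\log|D_K|+d\log y\bigr)
 \qquad(y>2).
\end{equation}
Cureton and Thorner \cite[Theorem 1.1]{CT} prove that the hypothesis holds with
$\delta=1/32$ for every $K$. We quote both results in the form recorded in
\cite[Section 3.1]{CGHN}; see also \cite{BS}.

\subsection{The Roots of One Irreducible Factor}
For $g\in\Z[X]$, let $R(g)$ be the number of pairs $(p,a)$ with $p\le x$ prime,
$a\in\F_p$ and $g(a)=0$. Let $R_2(g)$ be the number of these pairs for which
also $g'(a)=0$.

\begin{lemma}\label{lem:factor}
Every irreducible factor $g$ of $f$ satisfies
\[
 R(g)=\Li(x)+O(2^{-L}x),\qquad R_2(g)\le2^{4L}.
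\]
\end{lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the roots of $g$, and let $c=\lc(f)$. Since
$f(\alpha_j)=0$, the number $c\alpha_j$ is an algebraic integer. It satisfies
$|c\alpha_j|\le\norm f\le2^L$: this is clear if $|\alpha_j|\le1$, and otherwise
follows on dividing $f(\alpha_j)=0$ by $\alpha_j^{\deg f-1}$. The minimal
polynomial of $\beta=c\alpha_1$ is $h=\prod_j(X-c\alpha_j)\in\Z[X]$. So
$\Delta=c\Disc(h)$ is a nonzero integer, and
\[
 \log_2|\Delta|\le L+d(d-1)(L+1)\le d^2(L+1)\le2^{3L}.
\]
Put $K=\Q(\beta)$. From $\Disc(h)=[\mathcal O_K:\Z[\beta]]^2D_K$ we get
$\log|D_K|\le2^{3L}$.

Let $p\nmid\Delta$ be prime. We have $\lc(g)\,h(cX)=c^dg(X)$ and $\lc(g)\mid c$.
Hence $g$ has as many roots in $\F_p$ as $h$ has, and they are all simple. As
$p\nmid[\mathcal O_K:\Z[\beta]]$, the Dedekind--Kummer theorem
\cite[Proposition I.8.3]{Neukirch} matches the roots of $h$ in $\F_p$
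bijectively with the prime ideals of norm $p$.

At most $2^{3L}$ primes divide $\Delta$. For each of them there are at most $d$
prime ideals of norm $p$, and at most $d$ roots because $g$ is primitive. In
particular $R_2(g)\le2^{3L}d\le2^{4L}$. A prime ideal whose norm is composite
and at most $x$ lies over a prime $p\le\sqrt x$, so there are at most $d\sqrt x$
such ideals. Therefore
\[
 |R(g)-\pi_K(x)|\le2^{4L}+2^L\sqrt x=O(2^{-L}x).
\]
Finally, $x^{31/32}=2^{-4L}x$, so \eqref{eq:pit} gives
\[
 |\pi_K(x)-\Li(x)|\le C\,2^{-4L}x\,\bigl(32\cdot2^{3L}+2^Lm\bigr)=O(2^{-L}x).
 \qedhere
\]
\end{proof}

\subsection{A Count that Separates the Two Cases}
Let $W(f)=R(f)+R_2(f)$. This is the number of triples $(p,a,b)$ such that
\begin{equation}\label{eq:triple}
 p\le x\text{ is prime},\qquad 0\le a<p,\qquad b\in\{0,1\},\qquad
 f(a)\equiv bf'(a)\equiv0\pmod p.
\end{equation}

\begin{proposition}\label{prop:gap}
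There is an absolute constant $L_0$ such that, for $L\ge L_0$,
\[
 W(f)<\frac32\cdot\frac xm\ \text{ if $f$ is irreducible},\qquad
 W(f)>\frac52\cdot\frac xm\ \text{ if $f$ is reducible}.
\]
\end{proposition}
\begin{proof}
As $L\to\infty$ we have $\Li(x)\sim x/(m\log2)$, where $1/\log2=1.442\ldots$,
while $2^{-L}x$ and $2^{4L}$ are $o(x/m)$. By Lemma~\ref{lem:factor}, there is
thus an absolute $L_0$ such that, for $L\ge L_0$, every irreducible factor $g$
of $f$ satisfies
\[
 1.4\,x/m<R(g)\le R(g)+R_2(g)<1.5\,x/m.
\]
If $f$ is irreducible, take $g=f$.

If $f$ is reducible, then $g_1g_2\mid f$ for two irreducible polynomials
$g_1,g_2$, which may be equal. A pair $(p,a)$ counted by $R(g_1)$ or $R(g_2)$ is
counted by $R(f)$. A pair counted by both is also counted by $R_2(f)$, by the
product rule. Hence $W(f)\ge R(g_1)+R(g_2)>2.8\,x/m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:machine}
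\begin{proof}
Primality is decidable in polynomial time \cite{AKS}. So we can first dispose of
malformed, constant and nonprimitive inputs deterministically. The finitely many
inputs with $L<L_0$ are answered from a fixed table. For the remaining inputs
put $T=\lceil2x/m\rceil$. By Proposition~\ref{prop:gap}, $f$ is irreducible if
and only if $W(f)<T$.

A triple satisfying \eqref{eq:triple} has $a<p<2^m$, so it is written as a
string of $2m+1$ bits. Condition \eqref{eq:triple} can be checked in polynomial
time, using \cite{AKS} and repeated squaring modulo $p$. The machine chooses a
random string $u$ of $2m+1$ bits and tosses one more coin. On heads, it accepts
if and only if $u$ does not satisfy \eqref{eq:triple}. On tails, it accepts if
and only if $u<T$ as a binary number. Of the $2^{2m+2}$ outcomes, exactly
\[
 2^{2m+1}-W(f)+T
\]
accept. This is a strict majority if and only if $W(f)<T$, so $\SI\in\PP$.
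Running through the outcomes of a $\PP$ machine with a counter takes polynomial
space, so $\PP\subseteq\PSPACE$.
\end{proof}

\begin{remark}
The constant ratio in Proposition~\ref{prop:gap} gives a further bound, by the
method Koiran \cite{Koiran} used for the Nullstellensatz. Given an integer $k$
and a set of strings of a given length with polynomial-time membership, the
Arthur--Merlin protocol of Goldwasser and Sipser \cite{GS} accepts with
probability at least $2/3$ if the set has at least $k$ elements, and with
probability at most $1/3$ if it has at most $k/2$. Apply it to the $W(f)^2$
ordered pairs of triples \eqref{eq:triple}, with $k=\lceil6(x/m)^2\rceil$. Since
$(5/2)^2>6$ and $(3/2)^2<3$, reducibility is in $\AM$. Thus
$\SI\in\mathsf{coAM}$, and $\SI$ is coNP-complete if $\AM=\mathrm{NP}$.
\end{remark}

\section{Conclusion}
Theorems \ref{thm:hard} and \ref{thm:upper} together prove
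Theorem~\ref{thm:main}. Hardness follows from Plaisted's encoding, a prime
constant term and the maximum principle. The upper bound follows from the prime
ideal estimate \eqref{eq:pit}, applied to at most two factors.
Lemma~\ref{lem:crit} relies on the complex absolute value, so it gives no
information on the corresponding problem over finite fields, which is left open
in \cite{KK,CGHN}.

\begin{thebibliography}{99}
\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena.
PRIMES is in P. \emph{Ann. of Math.} 160 (2004), 781--793.

\bibitem{BS} J. A. Baldwin and S. Sivek.
3-manifold decision problems and Riemann hypotheses. arXiv:2611.06705, 2026.

\bibitem{CGHN} Y. Cao, X.-S. Gao, Q.-L. Huang and J. Nie.
Irreducibility testing of sparse polynomials over integers is NP-hard and
probabilistic polynomial time. arXiv:2610.37179, 2026.

\bibitem{CT} Cureton and Thorner.
Preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2,
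2026; as cited in \cite{CGHN}.

\bibitem{FFK} M. Filaseta, K. Ford and S. Konyagin.
On an irreducibility theorem of A. Schinzel associated with coverings of the
integers. \emph{Illinois J. Math.} 44 (2000), 633--643.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer.
Some applications of the quasi-Riemann hypothesis to class groups and small
generators of number fields. arXiv:2610.18491, 2026.

\bibitem{GS} S. Goldwasser and M. Sipser.
Private coins versus public coins in interactive proof systems.
\emph{Proc. STOC 1986}, 59--68.

\bibitem{KK} E. Kaltofen and P. Koiran.
On the complexity of factoring bivariate supersparse (lacunary) polynomials.
\emph{Proc. ISSAC 2005}, 208--215.

\bibitem{KS} M. Karpinski and I. Shparlinski.
On the computational hardness of testing square-freeness of sparse polynomials.
\emph{Proc. AAECC-13}, LNCS 1719 (1999), 492--497.

\bibitem{Koiran} P. Koiran.
Hilbert's Nullstellensatz is in the polynomial hierarchy.
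\emph{J. Complexity} 12 (1996), 273--286.

\bibitem{KR} B. Koley and A. S. Reddy.
An irreducible class of polynomials over integers. arXiv:2004.00233, 2020.

\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz.
Factoring polynomials with rational coefficients.
\emph{Math. Ann.} 261 (1982), 515--534.

\bibitem{Neukirch} J. Neukirch.
\emph{Algebraic Number Theory}. Springer, 1999.

\bibitem{Plaisted} D. A. Plaisted.
New NP-hard and NP-complete polynomial and integer divisibility problems.
\emph{Theoret. Comput. Sci.} 31 (1984), 125--138.

\bibitem{Weinberger} P. J. Weinberger.
Finding the number of factors of a polynomial.
\emph{J. Algorithms} 5 (1984), 180--186.
\end{thebibliography}

\end{document}
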